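# A counting proof of the uniqueness of the Birkhoff polytope

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baumeister and Ladisch proved that, with one exception for $n=3$, the group of permutation matrices is essentially the only finite matrix group whose convex hull has the face lattice of the Birkhoff polytope $B_n$. We give a short, elementary proof. For $n\ge4$, one counting identity shows that the complement of each facet missing the identity is a subgroup. The action on the cosets of such a subgroup then recovers both the group and the representation.

## 1. The theorem, earlier work, and what is new

Let $D\colon G\to \mathrm{GL}(d,\mathbb R)$ be a representation of a finite group. Its *representation polytope* is
$$P(D)=\operatorname{conv}\{D(g):g\in G\}.$$
The *Birkhoff polytope* is $B_n=P(M)$, where $M\colon S_n\to\mathrm{GL}(n,\mathbb R)$ is the standard representation by permutation matrices.

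Two polytopes are *combinatorially equivalent* if some bijection between their vertex sets induces a bijection between their faces. Representations $D_1$ of $G_1$ and $D_2$ of $G_2$ are *effectively equivalent* if there is an isomorphism $\varphi\colon G_1\to G_2$ such that $D_1$ and $D_2\circ\varphi$ have the same nontrivial irreducible constituents, ignoring multiplicities.

**Theorem** (Baumeister–Ladisch [2, Theorem A]). *Let $D\colon G\to\mathrm{GL}(d,\mathbb R)$ be a faithful representation such that $P(D)$ is combinatorially equivalent to $B_n$. Then either $n=3$ and $G$ is cyclic of order $6$, or $D$ is effectively equivalent to $M$. In the latter case, in particular, $G\cong S_n$.*

### Earlier work

Baumeister, Haase, Nill and Paffenholz conjectured the uniqueness of $B_n$ among the polytopes of permutation groups [1, Conjecture 5.3]. They also classified such polytopes in dimension at most $4$. Baumeister and Ladisch settled the conjecture by proving the theorem above. To my knowledge, theirs is the only previous proof. It has four parts.

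1. It identifies the combinatorial symmetry group of $B_n$ as $S_n\wr C_2$.
2. It classifies the commuting pairs of regular subgroups of that group. This uses the Chermak–Delgado lattice theorem [4], a subnormality criterion, the simplicity of the alternating groups, and a separate check for $S_4$.
3. It determines the normalizer of $S_n\wr C_2$ in the group of all permutations of the set $S_n$.
4. It identifies the character of $D$ using Frobenius reciprocity and the dimension formula of Guralnick and Perkinson [6].

### What is new

The contribution of this paper is a simpler proof of the full theorem. Parts 1–3 are replaced by the counting identity $(*)$ below and one application of the orbit–stabilizer formula. These are Steps 1 and 2 in Section 3. They treat all $n\ge4$ uniformly, and they need neither the symmetry group of $B_n$ nor any structure theory of finite groups.

Step 3 is a character-free version of part 4. Its plan, to find one copy of the standard representation from a facet and then compare dimensions, comes from [2]. The facet intersection numbers that we use also appear there.

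Beyond basic facts on polytopes and groups, we use only Maschke's theorem, the list of irreducible representations of $S_2$ and $S_3$, and Birkhoff's theorem [3]. The last says that $B_n$ is the set of nonnegative $n\times n$ matrices whose row and column sums are all $1$.

## 2. Standard preliminaries

**Translations.** Let $D$ be faithful. For $a,b\in G$, the invertible linear map $X\mapsto D(a)XD(b)$ preserves $P(D)$. These maps act transitively on $D(G)$, so every $D(g)$ is a vertex. We identify the vertices with the elements of $G$, and faces with their vertex sets. Left and right translations of $G$ then permute the facets.

**Facets of $B_n$.** Let $n\ge3$. By Birkhoff's theorem, each facet of $B_n$ is given by the vanishing of one matrix entry. Row and column permutations act transitively on the entries, so every entry gives a facet. Thus the complements of the facets are the $n^2$ sets
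$$A_{ij}=\{\pi\in S_n:\pi(i)=j\}.$$
Each has $(n-1)!$ elements. Two distinct sets $A_{ij}$ and $A_{kl}$ are disjoint if $i=k$ or $j=l$. Otherwise they have $(n-2)!$ elements in common.

**Affine functions.** For a real representation $E$ of $G$, let $W(E)$ be the space of functions on $G$ spanned by the constants and the matrix entries $x\mapsto E(x)_{kl}$. Equivalently, $W(E)$ consists of the affine functions on $P(E)$, evaluated at the points $E(x)$. Hence
$$\dim W(E)=1+\dim P(E),$$
and $W(E)$ is closed under the translations $f(x)\mapsto f(axb)$. The following lemma is standard; compare [1, §2].

**Lemma.** *$W(E)\subseteq W(E')$ if and only if every nontrivial irreducible constituent of $E$ occurs in $E'$.*

*Proof.* The space $W(E)$ does not depend on the choice of basis. The "if" direction therefore follows by writing both representations in block diagonal form with irreducible blocks.

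For the converse, let $G$ act on functions by $(gf)(x)=f(xg)$. For each coordinate $k$, send a vector $v$ to the function $x\mapsto(E(x)v)_k$. This defines $G$-homomorphisms from $E$ to $W(E)$. Their common kernel is zero, and their images together with the constants span $W(E)$. So $E$ and $W(E)$ have the same nontrivial irreducible constituents. The same holds for $E'$, and the claim follows. ∎

## 3. Proof of the theorem

The combinatorial equivalence is a bijection $\gamma\colon G\to S_n$, so $|G|=n!$. After composing with a translation of $S_n$, we may assume that $\gamma(1)=\mathrm{id}$.

Assume first that $n\geq4$. Call the complement in $G$ of a facet of $P(D)$ a *block*. The blocks are the sets $\gamma^{-1}(A_{ij})$, so Section 2 gives the following.

* **(a)** Left and right translates of blocks are blocks.
* **(b)** Two blocks, possibly equal, meet in $0$, $(n-2)!$ or $(n-1)!$ elements.
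* **(c)** The blocks containing $1$ are the $n$ sets
$$H_i=\{g\in G:\gamma(g)\text{ fixes }i\}.$$
They satisfy $|H_i|=(n-1)!$, $\ |H_i\cap H_j|=(n-2)!$ for $i\ne j$, and $H_1\cap\dots\cap H_n=\{1\}$.

### Step 1. Each $H_k$ is a subgroup.

Put $H=H_k$. For $h\in H$, the set $Hh^{-1}$ is a block containing $1$, so it is one of $H_1,\dots,H_n$. Let $m_i$ be the number of $h\in H$ with $Hh^{-1}=H_i$. Taking $h=1$ shows that $m_k>0$.

Since $gh\in H$ is equivalent to $g\in Hh^{-1}$, every $g\in G$ satisfies
$$
|H\cap g^{-1}H|\;=\;\#\{h\in H: g\in Hh^{-1}\}\;=\sum_{i\text{ fixed by }\gamma(g)} m_i. \tag{$*$}
$$

Suppose that $m_l>0$ for some $l\ne k$. As $n\ge4$, each of $\{k\}$, $\{l\}$ and $\{k,l\}$ is the fixed point set of a permutation: take a cycle through the remaining points. By $(*)$, (a) and (b), the three positive numbers
$$m_k,\qquad m_l,\qquad m_k+m_l$$
all lie in $\{(n-2)!,\,(n-1)!\}$. The third is larger than the other two, so $(n-1)!=2\,(n-2)!$. This gives $n=3$, a contradiction.

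Hence $Hh^{-1}=H$ for all $h\in H$, and $H$ is a subgroup.

### Step 2. The action on $G/H_1$ is an isomorphism $\varphi\colon G\to S_n$.

The group $G$ acts transitively on the $n$ left cosets of $H_1$. The stabilizer of the coset $H_1$ is the subgroup $H_1$. For $i\ne1$, the orbit of this coset under $H_i$ has length
$$\frac{|H_i|}{|H_i\cap H_1|}=n-1.$$
So $H_i$ fixes the one remaining coset. Since $H_i$ has index $n$, it is the full stabilizer of that coset.

Every $H_i$ is thus a point stabilizer, so the kernel of the action lies in $H_1\cap\dots\cap H_n=\{1\}$. As $|G|=n!$, numbering the cosets gives an isomorphism $\varphi\colon G\to S_n$.

### Step 3. $D$ and $Q=M\circ\varphi$ have the same nontrivial constituents.

Put $H=H_1$. Since $G\setminus H$ is a facet of $P(D)$, there is an $f\in W(D)$ that is zero on $G\setminus H$ and positive on $H$. The function
$$x\longmapsto\sum_{h\in H}f(xh)$$
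also lies in $W(D)$. It is zero outside $H$ and is a positive constant on $H$. So $W(D)$ contains the indicator function of $H$, and hence those of all translates $aHb^{-1}$.

These indicator functions are the matrix entries of $Q$, because $x$ sends $bH$ to $aH$ exactly when $x\in aHb^{-1}$. Therefore
$$W(Q)\subseteq W(D). \tag{$**$}$$
Now $P(Q)=B_n$, and combinatorially equivalent polytopes have the same dimension. The two spaces in $(**)$ therefore have the same dimension, and so they are equal. By the Lemma, $D$ and $Q$ have the same nontrivial irreducible constituents. This proves the theorem for $n\ge4$.

### The cases $n\le3$.

Here $|G|=n!\in\{1,2,6\}$. So either $n=3$ and $G$ is cyclic of order $6$, or there is an isomorphism $\varphi\colon G\to S_n$. In the latter case put $Q=M\circ\varphi$. Every nontrivial constituent of $Q$ occurs in the faithful representation $D$:

* For $n=1$ there is no such constituent.
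* For $n=2$ it is the only nontrivial irreducible representation of $G$.
* For $n=3$ it is the irreducible representation of degree $2$. The other two irreducible representations are trivial on the subgroup of order $3$, so $D$ cannot consist of them alone.

The Lemma gives $(**)$, and the dimension comparison in Step 3 finishes the proof. ∎

## 4. Supplements

The proof of the theorem is complete. For the reader's convenience, we add short proofs of the accompanying results of [2]. These results are not new, and none was used above.

**The exception occurs.** The three even $3\times3$ permutation matrices have the same sum as the three odd ones, and $\dim B_3=4$. So $B_3$ is the convex hull of two triangles that have a common barycenter and lie in complementary planes. Any two such configurations are affinely equivalent.

Let $R$ be the rotation of $\mathbb R^2$ through $2\pi/3$. The matrix $\operatorname{diag}(R,-R)$ generates a cyclic group of order $6$. Its elements form the two triangles $\{\operatorname{diag}(R^k,R^k)\}$ and $\{\operatorname{diag}(R^k,-R^k)\}$, where $k=0,1,2$. Both have barycenter $0$, and their planes meet only in $0$. The convex hull of this group is therefore affinely equivalent to $B_3$.

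**There is no exception among permutation groups.** Let $D$ be a permutation representation of $\mathbb Z/6$. If it has an orbit of length $6$, then $W(D)$ contains all functions on $\mathbb Z/6$, so $\dim P(D)=5$. Otherwise $W(D)$ is spanned by functions of period $2$ or $3$. Then $\dim W(D)\le 2+3-1=4$, so $\dim P(D)\le3$. In neither case does $P(D)$ have the dimension of $B_3$.

**The symmetries of $B_n$** [2, Theorem B]. *Every combinatorial symmetry $\alpha$ of $B_n$ has the form $\pi\mapsto\sigma\pi^{\varepsilon}\tau^{-1}$, with $\sigma,\tau\in S_n$ and $\varepsilon\in\{\pm1\}$. It is induced by an isometry of the space of matrices.* Farahat [5] obtained the same group as the isometry group of the Hamming metric on $S_n$.

For $n\le2$ the statement is clear. For $n\ge3$, arrange the sets $A_{ij}$ in an $n\times n$ array. By Section 2, the maximal families of pairwise disjoint sets $A_{ij}$ are the rows and the columns of the array. So $\alpha$ permutes these $2n$ lines. Two distinct lines share a member exactly when one is a row and the other is a column. Hence $\alpha$ either preserves the set of rows and the set of columns, or interchanges them.

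Inversion sends $A_{ij}$ to $A_{ji}$. After composing with it if necessary, we have $\alpha(A_{ij})=A_{\tau(i),\sigma(j)}$ for some $\sigma,\tau\in S_n$. Since $\pi\in A_{i,\pi(i)}$, we get $\alpha(\pi)(\tau(i))=\sigma(\pi(i))$ for all $i$. That is, $\alpha(\pi)=\sigma\pi\tau^{-1}$. Finally, translations and inversion are induced by permutations of the matrix entries, which are isometries.
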